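\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\hyp}{\text{-}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\os}{\omega^2\hyp\Pi^1_1}
\newcommand{\kps}{\KP+\Sigma_1\hyp\Sep}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A Short Proof of Determinacy for Borel Refinements\\
of the Difference Hierarchy of Co-analytic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without forcing, of Le Sueur's theorem deriving the
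determinacy of $\os+\Gamma$ from mice for six choices of $\Gamma$. All six
cases are reduced to one auxiliary game, which is solved by two inductive
definitions. The proof gives more: a mouse satisfying $\kps$, previously
used for $\Gamma=\Sigma^0_2$, already suffices for $\Gamma=\Delta^1_1$.
\end{abstract}

\section{Introduction}

Our aim is a new proof of the following result, Theorem~1.1 of \cite{LS}.
The terminology is explained in Section~\ref{sec:prelim}.

\begin{thm}[Le Sueur]\label{thm:main}
For each pair $T,\Gamma$ below, $\Det(\os+\Gamma)$ follows from the existence
of a non-trivial mouse, with measurable cardinal $\kappa$, which satisfies $T$.
\begin{enumerate}
\item $T={}$``cleverness $+$ there is a clever mouse'' and $\Gamma=\Sigma^0_1$;
\item $T=\kps$ and $\Gamma=\Sigma^0_2$;
\item $T=\Sigma_2\hyp\KP+\Sigma_2\hyp\Sep$ and $\Gamma=\Sigma^0_3$;
\item $T=\Sigma_{n+1}\hyp\KP+\Sigma_{n+1}\hyp\Sep$ and $\Gamma=n\hyp\Pi^0_3$;
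\item $T=\ZFC^-+{}$``$\mathcal P^\alpha(\kappa)$ exists'' and
      $\Gamma=\Sigma^0_{1+\alpha+3}$, where $\alpha$ is computable;
\item $T=\ZFC$ and $\Gamma=\Delta^1_1$.
\end{enumerate}
\end{thm}

This line of work goes back to Martin \cite{Martin70}, who proved co-analytic
determinacy by adding ordinal moves to a game and then using a measure to
remove them. By results of Martin and Harrington, $0^\sharp$ accounts exactly
for the levels of the difference hierarchy below $\omega^2$; see
\cite{DuBose,MartinBook}. Martin \cite{Martin90} reached $\os$, and beyond it
the self-dual part of the next level, from a measurable cardinal. Welch
\cite{Welch} then showed that $\Det(\os)$ is equivalent to the existence of a
clever mouse.

Le Sueur's proof builds on Welch's. It uses a ramified class version of Prikry
forcing to obtain models of fragments of set theory generated by
indiscernibles. It then develops effective descriptive set theory on
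$(\omega\times\aleph_\omega)^\omega$, and carries out a separate determinacy
proof in these models for each $\Gamma$.

Two observations let us omit all three steps. First, the Prikry sequence serves
to bound the ordinal moves. We let a referee announce the bounds during play,
and treat the referee's move as the quantifier ``for almost all
$\lambda<\kappa$''. The auxiliary game can then be solved in the mouse itself.
Second, the set in $\Gamma$ depends only on the integer moves. It can therefore
be unravelled \emph{before} any ordinal moves are added, on a tree of size less
than $\kappa$, and below $\kappa$ all of $\ZFC$ is available. This reduces
every case to that of an open set, and yields:

\begin{thm}\label{thm:borel}
If some non-trivial mouse satisfies $\kps$, then $\Det(\os+\Delta^1_1)$.
\end{thm}

Each theory in parts 2--6 of Theorem~\ref{thm:main} includes $\kps$, and each
$\Gamma$ is contained in $\Delta^1_1$. So Theorem~\ref{thm:borel} gives these
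five parts at once.

Several ingredients are borrowed. The ordinal moves, and their removal by
indiscernibles, are Martin's (compare \cite{DuBose,Martin90} and
\cite[\S4]{LS}). So is the method of coverings \cite{Martin85}, which has been
combined with large cardinals before, in \cite{Martin90,Neeman}. The
$\Sigma_1$-Rowbottom property is due to Welch. Our pair of inductions follows
the usual treatment of $\Sigma^0_1\wedge\Pi^0_1$ games, as in \cite{Tanaka} and
\cite[\S5.1]{LS}. From \cite{LS,Welch} we use definitions only. Apart from basic
facts about $\Pi^1_1$ sets, admissible sets and mice, we quote just the two
textbook theorems of Section~\ref{sub:quoted}.

Section~\ref{sec:ind} extracts what we need from the mice.
Section~\ref{sec:det} contains the main argument, and in
Section~\ref{sec:cases} we deduce part~1 of Theorem~\ref{thm:main} and
Theorem~\ref{thm:borel}.

\section{Preliminaries}\label{sec:prelim}

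We work in $\ZFC$. Trees are non-empty, and $[S]$ is the set of infinite
branches of the tree $S$. A member $c$ of $[X]^n$ is identified with its
increasing enumeration $c_0<\dots<c_{n-1}$.

\subsection{The Refined Difference Hierarchy}\label{sub:diff}

\begin{dfn}
A set $A\subseteq\omega^\omega$ is in $\os+\Gamma$ if there are uniformly
$\Pi^1_1$ sets $A_\beta$ for $\beta<\omega^2$ and a set $B\in\Gamma$ such that,
putting $A_{\omega^2}=B$ and $A_{\omega^2+1}=\varnothing$, we have $x\in A$
exactly when the least $\beta$ with $x\notin A_\beta$ is odd.
\end{dfn}

Say that $\I$ \emph{owns} the even ordinals below $\omega^2$ and $\II$ owns the
odd ones. A play $x$ of the game $G(A)$ is thus lost by the owner of the least
$\beta<\omega^2$ with $x\notin A_\beta$. If there is no such $\beta$, then $\I$
wins iff $x\in B$.

By the normal form for $\Pi^1_1$ relations, we can assign recursively to
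$\beta<\omega^2$ and $t\in\omega^{<\omega}$ a linear order $\prec^\beta_t$ of
$\{k\mid k<|t|\}$, with $0$ greatest, so that the orders grow with $t$ and
\[
 x\in A_\beta\iff
 {\prec^\beta_x}:=\textstyle\bigcup_n{\prec^\beta_{x\res n}}
 \text{ is a wellorder.}
\]

\subsection{Coverings and Absoluteness}\label{sub:quoted}

A monotone, length-preserving map $\pi:S\to\omega^{<\omega}$ induces a map
$[S]\to\omega^\omega$, also written $\pi$.

\begin{thm}[Martin \cite{Martin85}; see {\cite[20.6]{Kechris}}]\label{thm:unravel}
For each Borel $B\subseteq\omega^\omega$ there are a pruned tree $S$ and a
monotone, length-preserving $\pi:S\to\omega^{<\omega}$ with the following
properties. The set $\pi^{-1}(B)$ is clopen in $[S]$. For each strategy $\sigma$
on $S$ there is a strategy $\sigma'$ on $\omega^{<\omega}$, for the same player,
such that each play following $\sigma'$ is $\pi(y)$ for some play $y$ following
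$\sigma$.
\end{thm}

\begin{thm}[Shoenfield; see {\cite[\S13]{Kanamori}}]\label{thm:shoenfield}
For any real $z$, every non-empty $\Sigma^1_2(z)$ set of reals has a member in
$L_{\omega_1}[z]$.
\end{thm}

\subsection{Mice and Cleverness}\label{sub:mice}

We refer to \cite{Dodd,DJ} for mice. A non-trivial mouse $M$ is in particular
a transitive, rudimentarily closed, amenable structure with a predicate $U$ for
a normal $M$-ultrafilter on its measurable cardinal. It has a canonical
wellorder, whose initial segments are given by a $\Sigma_1$ function. As in
\cite{LS}, formulas and axiom schemes are in the language of the mouse,
including $U$. Definitions may use parameters.

If $\kappa$ is a regular cardinal greater than the size of a given mouse, then
the $\kappa$th iterate $M$ of that mouse has measurable cardinal $\kappa$ and
measure $U=F\cap M$, where $F$ is the club filter on $\kappa$ in $V$. We call
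such an $M$ a \emph{club iterate}, and keep this meaning of $\kappa$, $U$ and
$F$ throughout.

\begin{dfn}
A transitive set $Q\subseteq M$ with $\kappa\in Q$ is \emph{good} if, with the
predicates of $M$ restricted to it, it is admissible and has the
\emph{$\Sigma_1$-Rowbottom property}: for each $\Sigma_0$ formula $\varphi$ with
parameters in $Q$,
\[
 \{\xi<\kappa\mid Q\vDash\exists z\,\varphi(z,\xi)\}\in F
 \implies \exists b\in Q\;
 \{\xi<\kappa\mid Q\vDash\exists z\in b\,\varphi(z,\xi)\}\in F.
\]
\end{dfn}

We take Welch's notion of cleverness as it is used in \cite[\S\S2, 3.4]{LS}.
Here mice are those of Dodd and Jensen, and one passes to a club iterate
$M=J^F_\alpha$. The \emph{$Q$-structure} of $M$ is a certain level $J^F_\theta$
with $\theta\le\alpha$, and cleverness says that this level is admissible and
has the $\Sigma_1$-Rowbottom property. How $\theta$ is chosen will not matter.
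The hypothesis of Theorem~\ref{thm:main}(1) adds that this $Q$-structure has as
an element the $Q$-structure at $\kappa$ of another clever mouse. All we use of
that hypothesis is therefore:
\begin{equation}\label{eq:clever}
 \text{some club iterate $J^F_\alpha$ has good levels
 $J^F_{\theta_0}$, $J^F_{\theta_1}$ with $\theta_0<\theta_1\le\alpha$.}
 \tag{$*$}
\end{equation}

\section{Indiscernibles and Closure Properties}\label{sec:ind}

Our indiscernibles come from a familiar form of Rowbottom's theorem.

\begin{lem}\label{lem:hom}
Let $M$ be a club iterate and let $f:[\kappa]^n\to\kappa$ be in $M$. There is
$X\in U$ such that, for all $c,d\in[X]^n$ and $k<n$,
\[
 c\res k=d\res k\ \wedge\ f(c)<c_k\ \wedge\ f(d)<d_k\implies f(c)=f(d).
\]
\end{lem}

\begin{proof}
Put $R_n=\{(\xi,c)\mid f(c)=\xi\}$, and for $k<n$ put
\[
 R_k=\{(\xi,c)\in\kappa\times[\kappa]^k\mid
       \{\lambda\mid(\xi,c\cat\lambda)\in R_{k+1}\}\in U\}.
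\]
These sets are in $M$ by amenability. Let $X$ be the set of $\lambda<\kappa$
such that $(\xi,c\cat\lambda)\in R_{k+1}\leftrightarrow(\xi,c)\in R_k$ for all
$k<n$, $\xi<\lambda$ and $c\in[\lambda]^k$. By normality $X\in U$. For
$c\in[X]^n$ and $\xi<c_k$ we have $f(c)=\xi$ iff $(\xi,c\res k)\in R_k$. Apply
this to $c$ and to $d$, with $\xi=\min(f(c),f(d))$.
\end{proof}

Write $Q\ll Q'$ if $Q\subseteq Q'$ and every partial function on $\kappa$ which
is $\Sigma_1$ over $Q$ belongs to $Q'$. For admissible $Q\ni\kappa$ this extends
by coding to partial functions on $\kappa^{<\omega}$. The next two lemmas show
that each of our hypotheses provides good sets $Q_0\ll Q_1\ll M$.

\begin{lem}\label{lem:sep}
If a non-trivial mouse $\bar M$ satisfies $\kps$, then it has a club iterate $M$
satisfying $\kps$. Moreover $M$ is good, $M\ll M$, and $H_\kappa^M\vDash\ZFC$.
\end{lem}

\begin{proof}
For amenable, rudimentarily closed structures, $\kps$ amounts to this: for each
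$\Sigma_0$ formula $\varphi(z,u)$ and each set $a$ there is a set $b$ with
\begin{equation}\label{eq:bound}
 \forall u\in a\,\bigl(\exists z\,\varphi(z,u)\to
   \exists z\in b\,\varphi(z,u)\bigr).
\end{equation}
Parameters can be absorbed into $u$. Iterate $\bar M$ by ordinary ultrapowers to
a club iterate $M$. The iteration map $j$ is cofinal and $\Sigma_1$-elementary.
Since \eqref{eq:bound} is $\Pi_1$ in $a,b$, and each set in $M$ is a subset of
some $j(a)$, the scheme holds in $M$. It gives at once that $M$ is good and
$M\ll M$.

Work in $M$, and for $\xi,\eta<\kappa$ let $h(\xi,\eta)$ be the $\eta$th subset
of $\xi$ in the canonical wellorder, if there is one. This partial function is
$\Sigma_1$, so it is a set. As usual, $\kappa$-completeness of $U$ rules out an
injection of $\kappa$ into the subsets of any $\xi<\kappa$. Hence $\kappa$ is
inaccessible, and its bounded subsets form a set, the range of $h$. Decoding
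bounded subsets of $\kappa$ into members of $H_\kappa$ is again a partial
$\Sigma_1$ function. So $H_\kappa$ is a set, and by inaccessibility it satisfies
$\ZFC$.
\end{proof}

\begin{lem}\label{lem:levels}
Let $M=J^F_\alpha$ and $Q_i=J^F_{\theta_i}$ be as in \eqref{eq:clever}. Then
$Q_0\ll Q_1\ll M$.
\end{lem}

\begin{proof}
Whatever is definable over one level belongs to all later levels. This leaves
only the boundary case $Q_1=M$. There $M$ is admissible, so it is enough that
$M$ contain all its $\Sigma_1$ subsets of $\kappa$, that is, $\rho_1(M)>\kappa$.

Suppose not. Let $j:\bar M\to M$ be the iteration map, and let
$\kappa_0<\kappa_1$ be the first two critical points. Mouse iteration preserves
the property that $\rho_1$ exceeds the measurable cardinal, so
$\rho_1(\bar M)\le\kappa_0$. Thus $\bar M$ is the $\Sigma_1$ hull of $\kappa_0$
and a parameter, and each ordinal below $\kappa_1$ is $j(f)(\kappa_0)$ for some
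$f\in\bar M$. Hence there is a partial map of $\kappa_0$ onto $\kappa_1$ which
is $\Sigma_1$ over $M$. By $\Sigma_1$ collection some restriction of it, still
onto $\kappa_1$, belongs to $M$. But $\kappa_1$ is a cardinal of $M$.
\end{proof}

\section{Determinacy from Indiscernibles}\label{sec:det}

Fix a club iterate $M$, and sets $A_\beta$ with orders $\prec^\beta_t$ as in
Section~\ref{sub:diff}. Let $S$ be a pruned tree on an ordinal $\mu<\kappa$, let
$\pi:S\to\omega^{<\omega}$ be monotone and length-preserving, and let
$E\subseteq S$.

In the game $G(S,\pi,E)$ the players alternate to produce $y\in[S]$. The owner
of the least $\beta<\omega^2$ with $\pi(y)\notin A_\beta$ loses. If there is no
such $\beta$, then $\I$ wins iff $y$ has an initial segment in $E$. Unless we
say otherwise, plays range over $V$.

\begin{thm}\label{thm:engine}
Suppose that $Q_0\ll Q_1\ll M$, where $Q_0$ and $Q_1$ are good, and that
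$S,\pi,E\in Q_0$. Then $G(S,\pi,E)$ is determined. If $M\vDash\kps$, then there
is a winning strategy which belongs to $M$.
\end{thm}

The theorem follows from Lemmas~\ref{lem:aux} and~\ref{lem:transfer} below. We
assume its hypotheses for the rest of the section.

\subsection{The Auxiliary Game}

List the pairs $(\omega i+j,k)\in\omega^2\times\omega$ recursively as
$\langle(\beta_n,k_n)\mid n<\omega\rangle$, without repetition and with $i+j+k$
non-decreasing. If $\beta_n=\omega i+j$, then $i\le n$ and $k_n\le n$. Also,
$(\omega i+j,0)$ comes before every other pair $(\omega i+j',k)$ with $j'\ge j$.

The game $G^*$ is played by $\I$, $\II$ and a referee. Round $n$ has three steps.
\begin{enumerate}
\item[(a)] The referee plays $\lambda_n<\kappa$, with $\lambda_n>\lambda_{n-1}$
 if $n>0$.
\item[(b)] Player $\I$ if $n$ is even, and $\II$ otherwise, makes a \emph{tree
 move} $y(n)$ with $y\res(n+1)\in S$.
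\item[(c)] The owner of $\beta_n=\omega i+j$ plays $\eta_n<\lambda_i$. The map
 $k_m\mapsto\eta_m$, taken over those $m\le n$ with $\beta_m=\beta_n$, must be
 order-preserving from $\prec^{\beta_n}_{\pi(y\res(n+1))}$ to the ordinals.
\end{enumerate}
A player with no legal move is \emph{stuck}, and loses. An infinite play is won
by $\I$ iff $y$ has an initial segment in $E$. A strategy for a player is
\emph{winning} if there is a club $C\subseteq\kappa$ such that the player wins
every play which follows the strategy and in which all $\lambda_n$ lie in $C$.

Let $T^*\subseteq\kappa^{<\omega}$ be the tree of legal positions. Let $E^*$ be
the set of positions whose sequence of tree moves has an initial segment in $E$.
By admissibility $T^*,E^*\in Q_0$.

\subsection{Ranking Positions}

Given a player $P$ and sets $Z,X\subseteq T^*$, let $\Phi(X)$ consist of the
members of $Z$ together with those $p\in T^*$ at which
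\begin{itemize}
\item $P$ is to move and some legal move leads into $X$; or
\item the other player is to move and every legal move leads into $X$; or
\item the referee is to move and $\{\lambda\mid p\cat\lambda\in X\}\in F$.
\end{itemize}
Put $W^\gamma=\Phi(\bigcup_{\delta<\gamma}W^\delta)$. Then
$W(P,Z)=\bigcup_\gamma W^\gamma$ is the least fixed point of $\Phi$. The
\emph{rank} of $p\in W(P,Z)$ is the least $\gamma$ with $p\in W^\gamma$.

\begin{lem}\label{lem:rank}
If $Q$ is good and $T^*,Z\in Q$, then the rank function on $W(P,Z)$ is
$\Sigma_1$ over $Q$.
\end{lem}

\begin{proof}
Let $\theta=\mathrm{On}\cap Q$. By $\Sigma_1$ recursion, $W^\gamma\in Q$ for
$\gamma<\theta$, and $\langle W^\gamma\mid\gamma<\theta\rangle$ is $\Sigma_1$
over $Q$. It suffices to show that $W=\bigcup_{\gamma<\theta}W^\gamma$ is closed
under $\Phi$. If $p\in\Phi(W)$, then $p\in\Phi(W^\gamma)$ for some
$\gamma<\theta$. This is clear when $p\in Z$ or $P$ is to move. It follows from
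$\Sigma_1$ collection when the other player is to move, and from the
$\Sigma_1$-Rowbottom property when the referee is to move.
\end{proof}

\begin{lem}\label{lem:aux}
One of the players has a winning strategy for $G^*$ which belongs to $M$.
\end{lem}

\begin{proof}
Define
\[
 W_0=W(\II,\varnothing),\qquad W_1=W(\I,\,E^*\setminus W_0).
\]
By Lemma~\ref{lem:rank} for $Q_0$, the set $W_0$ and its rank function are in
$Q_1$. By the same lemma for $Q_1$, the set $W_1$ and its rank function are in
$M$.

Let $W=W(P,Z)$ be either of these sets. At $p\in W\setminus Z$, player $P$ can
\emph{attack} by choosing the least move which leads to a position of lower
rank. Every legal move of the other player lowers the rank, and so does every
move of the referee in some club depending on $p$. So after finitely many such
moves, the play reaches $Z$ or the other player is stuck.

At $p\notin W$, the other player can \emph{defend} by choosing the least legal
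move which stays outside $W$. Every legal move of $P$ stays outside $W$. So does
every move of the referee in some club depending on $p$, since
$\{\lambda\mid p\cat\lambda\in W\}$ belongs to $M$ but not to $U$.

Take a club $C$ above $\mu$ such that each $\lambda\in C$ lies in all the clubs
just associated with positions $p\in\lambda^{<\omega}$. A legal move of the
referee in $C$ exceeds all earlier moves, so it behaves as described.

Suppose that the empty position is in $W_1$. Player $\I$ attacks until $\II$ is
stuck or the play reaches $E^*\setminus W_0$, and from then on defends against
$W_0$. He is never stuck, and any infinite play meets $E^*$. So he wins.

Suppose that it is not. Player $\II$ defends against $W_1$ as long as the play
is outside $W_0$. If the play enters $W_0$, she attacks, and $\I$ gets stuck.
Otherwise she is never stuck, and the play avoids $W_0\cup W_1\supseteq E^*$.
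So she wins.

Both strategies are $\Sigma_0$-definable from $T^*$, $E^*$ and the two rank
functions, so they belong to $M$.
\end{proof}

\subsection{Removing the Ordinal Moves}

\begin{lem}\label{lem:transfer}
If a player $P$ has a winning strategy $\tau\in M$ for $G^*$, then $P$ has a
winning strategy $\sigma$ for $G(S,\pi,E)$. If $M\vDash\kps$, we may take
$\sigma\in M$.
\end{lem}

\begin{proof}
To use $\tau$, player $P$ has to invent the referee's moves and the opponent's
moves of type (c). Give the move $\lambda_n$ the \emph{label} $\ell_n$, and give
$\eta_n$ the label $(\beta_n,k_n)$ if the opponent owns $\beta_n$. For $y\in[S]$
we arrange the labels in a linear order $L_y$, consisting of consecutive blocks
indexed by $i<\omega$. Block $i$ begins with the labels $(\beta,k)$ for which
$\omega i\le\beta<\omega(i+1)$, ordered first by $\beta$ and then by $k$
according to $\prec^\beta_{\pi(y)}$. It ends with $\ell_i$.

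For $s=y\res n$, let $L_s$ be the finite suborder formed by the labels of the
moves up to and including $\lambda_n$. It depends only on $s$. An
\emph{assignment} is an order-preserving map $e:L_s\to\kappa$, which we identify
with its range. Let $p(s,e)$ be the position ending with $\lambda_n$ in which
the tree moves form $s$, the labelled moves are given by $e$, and $P$ has
followed $\tau$, provided that there is such a legal position. Restricting $s$
and $e$ yields initial segments of $p(s,e)$.

For each $s$, consider the functions of $e$ which give the individual moves of
$p(s,e)$. If $P$ is to move at $s$, consider also the next tree move
$g_s(e)=\tau(p(s,e))$. Give these functions the value $0$ where they are
undefined. They belong to $M$, and there are fewer than $\kappa$ of them in all.
Fix a club $C$ above $\mu$ which witnesses that $\tau$ is winning and which
satisfies the conclusion of Lemma~\ref{lem:hom} for each of them.

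The values of $g_s$ are below $\mu$, so $g_s$ is constant on assignments into
$C$. Let $\sigma(s)$ be this constant. By Lemma~\ref{lem:hom}, and because each
member of $U$ has infinite intersection with $C$,
\[
 \sigma(s)=\xi\iff
 \exists X\in U\ (g_s(e)=\xi\text{ for every assignment }e:L_s\to X).
\]
If $M\vDash\kps$, this is a $\Sigma_1$ definition over $M$ of a subset of
$S\times\mu$, and so $\sigma\in M$.

From now on all assignments are into $C$. If $s$ follows $\sigma$, then $p(s,e)$
exists for every assignment $e$, by induction on the length of $s$. Indeed, the
labelled moves are legal because $e$ preserves order. The moves of $\tau$ are
legal because $\tau$ is winning, and its tree moves are those of $\sigma$. In
particular $\sigma$ is a strategy on $S$.

Let $y\in[S]$ follow $\sigma$, and put $x=\pi(y)$. We show that $P$ wins the
play $y$.

\medskip\noindent
\emph{Case 1: $x\in A_\beta$ for all $\beta<\omega^2$.} Then $L_y$ is a
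countable wellorder, so there is an order-preserving $e:L_y\to C$. The positions
$p(y\res n,e\res L_{y\res n})$ form an infinite play of $G^*$ which follows
$\tau$, with the referee playing in $C$. Player $P$ wins this play, and the
winning condition on $y$ is the same in both games.

\medskip\noindent
\emph{Case 2: there is a least $\beta=\omega i+j$ with $x\notin A_\beta$.} We
must show that the opponent owns $\beta$. Suppose instead that $P$ does. Let $K$
be the initial segment of $L_y$ consisting of the labels $\ell_m$ with $m<i$ and
the labels $(\gamma,k)$ with $\gamma<\beta$. By the minimality of $\beta$ it is
a countable wellorder. Fix an order-preserving $e_0:K\to C$, and consider only
assignments which agree with $e_0$ on their common domain.

For $k<\omega$, let $n(k)$ be the round belonging to the pair $(\beta,k)$, and
let $s_k=y\res(n(k)+1)$. For an assignment $e$ on $L_{s_k}$, let $f_k(e)$ be the
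move $\eta_{n(k)}$ made by $\tau$ in $p(s_k,e)$. For assignments on larger
domains, define $f_k$ by restriction.

By our choice of enumeration, $L_{s_0}$ contains $\ell_i$ but contains no label
$(\gamma,k)$ with $\beta<\gamma<\omega(i+1)$. So $\ell_i$ is the least member of
$L_{s_0}\setminus K$. The rules give $f_0(e)<e(\ell_i)$. By Lemma~\ref{lem:hom},
$f_0(e)$ therefore has a value $\delta_0$ which does not depend on $e$.

Call an assignment \emph{high} if it sends all its labels outside $K$ above
$\delta_0$. Since $C$ is unbounded, every $L_{y\res n}$ has a high assignment.
As $0$ is $\prec^\beta_x$-greatest, the rules give $f_k(e)\le f_0(e)=\delta_0$.
Applying Lemma~\ref{lem:hom} again, at the least member of $L_{s_k}\setminus K$,
we see that $f_k$ has a constant value $\delta_k$ on high assignments.

Any two of the ordinals $\delta_k$ thus occur as the corresponding moves in a
single legal position $p(y\res n,e)$, with $n$ large and $e$ high. Hence
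$k\mapsto\delta_k$ is order-preserving from $\prec^\beta_x$ to the ordinals.
This gives $x\in A_\beta$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:engine}.

\section{The Individual Pointclasses}\label{sec:cases}

Let $A\in\os+\Gamma$ be given by $\langle A_\beta\mid\beta<\omega^2\rangle$ and
$B\in\Gamma$.

\subsection{$\Det(\os+\Sigma^0_1)$}

Assume \eqref{eq:clever}. Lemma~\ref{lem:levels} gives good sets
$Q_0\ll Q_1\ll M$. Since $B$ is $\Sigma^0_1$, there is a recursive
$E\subseteq\omega^{<\omega}$ such that $B$ is the set of reals with an initial
segment in $E$. Then $G(A)$ is the game $G(\omega^{<\omega},\mathrm{id},E)$,
which is determined by Theorem~\ref{thm:engine}. This proves part~1 of
Theorem~\ref{thm:main}.

\subsection{$\Det(\os+\Delta^1_1)$}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Take $M$ from Lemma~\ref{lem:sep} and put $N=H^M_\kappa$. This is a transitive
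model of $\ZFC$ of height $\kappa\ge\omega_1$. The $\Sigma^1_1$ and $\Pi^1_1$
definitions of $B$ are absolute to $N$, so by Suslin's theorem $B\cap N$ is
Borel in $N$.

Apply Theorem~\ref{thm:unravel} inside $N$ to obtain $S$ and $\pi$. We may take
$S$ to be a tree on an ordinal $\mu<\kappa$. Since the preimage of $B\cap N$ is
open in $N$, there is $E\subseteq S$ in $N$ such that, for $y\in[S]\cap N$, we
have $\pi(y)\in B$ iff $y$ has an initial segment in $E$. For these $y$, the
play $y$ of $G(S,\pi,E)$ and the play $\pi(y)$ of $G(A)$ have the same winner.

By Theorem~\ref{thm:engine} with $Q_0=Q_1=M$, some player $P$ has a winning
strategy $\sigma\in M$ for $G(S,\pi,E)$. As $\sigma\subseteq S\times\mu$, we
have $\sigma\in N$. Let $\sigma'\in N$ be the corresponding strategy on
$\omega^{<\omega}$. Each play $x\in N$ following $\sigma'$ is $\pi(y)$ for some
$y\in N$ following $\sigma$, and is therefore won by $P$.

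Finally, $A$ is $\Delta^1_2$, so the set of plays which follow $\sigma'$ and are
lost by $P$ is $\Sigma^1_2(\sigma')$. It has no member in
$L_{\omega_1}[\sigma']\subseteq N$, so it is empty by
Theorem~\ref{thm:shoenfield}. Thus $\sigma'$ wins $G(A)$ in $V$.
\end{proof}

Parts 2--6 follow, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusions and Open Questions}

It was suggested in \cite[\S6]{LS} that the hypotheses of parts 5 and 6 should
be close to optimal, in view of the power sets needed for Borel determinacy.
Theorem~\ref{thm:borel} shows that none are needed above the measurable
cardinal, because those below it suffice. In fact none of parts 2--6 can be
reversed.

\begin{cor}
If $\ZFC+\Det(\os+\Delta^1_1)$ is consistent, then it does not prove that there
is a non-trivial mouse satisfying $\kps$.
\end{cor}

\begin{proof}
Given such a mouse, consider the set model $N$ in the proof of
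Theorem~\ref{thm:borel}. By Shoenfield's theorem, a $\Delta^1_1$ definition in
the sense of $N$ is also one in $V$. Membership in $A$ is absolute to $N$, and
we found a winning strategy $\sigma'\in N$. So
$N\vDash\ZFC+\Det(\os+\Delta^1_1)$, and G\"odel's second incompleteness theorem
applies.
\end{proof}

This leaves the question of exact strength. For $\Gamma=\Sigma^0_1$ our proof
uses two good levels, one for each induction, and one may ask whether
$\Det(\os+\Sigma^0_1)$ implies \eqref{eq:clever}. For higher Borel classes it
uses good sets which contain an unravelling of $B$. This suggests calibrating
$\Det(\os+\Sigma^0_\alpha)$ by the number of iterated power sets of $\omega$,
rather than of $\kappa$, which a good level contains.

\end{document}
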